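\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal bounds on the Isgur-Wise form factor at finite recoil
and the infrared heavy quark propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We have determined which values of the Isgur-Wise form factor $\xi(w)$ are
allowed by the sum rules of the heavy quark limit once its slope is known. The
answer holds at every recoil and includes an elementary lower bound which cannot
be improved. It is extended in two directions, each within an explicit range of
$w$. First, the optimal upper and lower bounds are found when any number of
derivatives at zero recoil are given. Second, one value at nonzero recoil is
shown to bound $\xi$ from above at smaller recoil and from below at larger
recoil. As for the model of Ivanov and Mizutani, with confined light quarks and
an infrared parameter $\nu$, it violates the sum rules whenever $\nu\le1/2$. For
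$\nu=1$ and confinement functions of the proper-time type it satisfies all the
constraints which they place on $\xi$, at any mass difference $E=m_H-M_Q\ge0$.
\end{abstract}

\section{Introduction}

In the heavy quark limit the decays $B\to D(D^*)l\nu$ are governed by the
Isgur-Wise function (IWF) $\xi(w)$, where $w=v\cdot v'$ ranges from 1 to about
1.6 \cite{IW}. This function measures the overlap of two light clouds moving
with the velocities $v$ and $v'$. The symmetry gives $\xi(1)=1$, but leaves open
the slope $\rho^2=-\xi'(1)$, the curvature $\sigma^2=\xi''(1)$ and the rest of
the shape. We begin by recalling what models and general arguments have said
about them.

Ivanov and Mizutani \cite{IM} calculated the IWF from a quark loop. The light
quark propagator is an entire function, and the heavy one has the infrared form
\begin{equation}
S_Q\propto\frac{1+\not\! v}{(-E-kv)^{1+\nu}},\qquad E=m_H-M_Q .
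\end{equation}
They found numerically that a positive $\nu$ suppresses the IWF at maximum
recoil, with $\rho^2=0.61$, $0.83$ and $0.92$ for their parameter sets at
$\nu=0$, $0.5$ and $0.75$. They also remarked that the slope need not fix the
global behavior. The same loop with $\nu=0$ gives the heavy quark limit of the
later covariant confined quark model \cite{IKT}. Other models continue to be
proposed, most recently from the instanton vacuum \cite{HONG} and from
holography \cite{HOLO}.

We next turn to the model independent results. The sum rules of Bjorken and
Uraltsev \cite{BU}, and their extension to higher derivatives \cite{LOR03}, give
\begin{equation}
\rho^2\ge\frac34,\qquad \sigma^2\ge\frac15\left[4\rho^2+3(\rho^2)^2\right].
\label{zero}
\end{equation}
At $\rho^2=3/4$ the whole function is fixed to be $[2/(w+1)]^{3/2}$ \cite{BPS}.
The quark models of the Bakamjian-Thomas type are known to obey these sum rules
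\cite{BT}.

The work closest to ours is that of Le Yaouanc, Oliver and Raynal
\cite{LOR,OR}. They expressed the whole tower of sum rules as an integral
representation with a positive measure. From it they obtained determinant
inequalities for the derivatives at $w=1$, a test for any fully specified
ansatz, and the bound
\begin{equation}
|\xi(w)|\le\left(\frac{2}{w+1}\right)^{3/2}.
\label{old}
\end{equation}
To our knowledge this is the best bound at finite recoil drawn so far from the
sum rules. It makes no use of the slope, and at $w=1.5$ it allows any value
between $-0.72$ and $0.72$.

Lastly, there are the dispersive bounds \cite{DISP}. They concern the form
factors at finite quark masses and require the $B_c$ spectrum and a current
correlator as input. They are thus complementary to what follows.

Our aim is to replace model curves by the exact range of $\xi(w)$ compatible
with a few given data. The results are Eqs.~(\ref{main}), (\ref{hier}) and
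(\ref{cross}). For example, $\rho^2=5/4$ restricts $\xi(1.5)$ to the interval
$0.556$--$0.716$, and two more derivatives can reduce its width to $0.002$. We
then return to the model of Ref.~\cite{IM}. We show that the infrared parameter
is required there by the sum rules, and we construct a version of the model
which respects them.

\section{Light cloud and quark propagators}

Throughout the paper we write
\[
w=\cosh\tau,\qquad C=\cosh\frac\tau2=\sqrt{\frac{w+1}{2}},\qquad
s=\sinh\frac\tau2 .
\]

\noindent{\bf (1) Representation of the IWF.}

\medskip
The states of the light cloud carry a unitary representation of the Lorentz
group. Its decomposition for spin $1/2$ leads to the following result
(Ref.~\cite{LOR}; Eqs.~(61)--(64) of Ref.~\cite{OR}). There is a probability
measure $\mu$ on $x\ge0$ such that
\begin{equation}
\xi(w)=C^{-3}\int d\mu(x)\,k(x,\tau),
\label{rep}
\end{equation}
where, with $r=\sqrt x$,
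\begin{equation}
k(x,\tau)=\frac{\cos r\tau+2r(C/s)\sin r\tau}{1+4r^2}
=\frac1{2s}\int_0^\tau du\,\cosh\frac u2\,\cos(u\sqrt x).
\label{ker}
\end{equation}
Conversely, every such $\mu$ arises from a unitary representation. We call a
function of the form (\ref{rep}) {\it admissible}, and ``optimal'' will always
mean optimal in this class. Eq.~(\ref{rep}) is the only physical input of our
bounds. Like Eqs.~(\ref{zero}) and (\ref{old}), it neglects hard gluon and
$1/M_Q$ corrections. Since $|k|\le k(0,\tau)=1$, it contains Eq.~(\ref{old}).

The derivatives at zero recoil are \cite{LOR}
\begin{equation}
(-1)^n\xi^{(n)}(1)=\frac1{(2n+1)!!}\int d\mu(x)
\prod_{i=1}^n\left[x+\left(i+\tfrac12\right)^2\right].
\label{der}
\end{equation}
To give the first $n$ of them is therefore to give the moments
$m_i=\int x^id\mu$ for $i\le n$. In particular,
\begin{equation}
m_1=3\rho^2-\frac94,\qquad m_2=15\sigma^2-\frac{51}2\rho^2+\frac{81}{16}.
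\end{equation}

\noindent{\bf (2) Quark loop with infrared propagators.}

\medskip
In Ref.~\cite{IM} the scalar and vector parts of the light quark propagator are
the confinement functions $a(u)$ and $b(u)$, where $u$ is the Euclidean momentum
squared. Both $u$ and $E$ are measured in units of the confinement scale. The
IWF is $\xi(w)=J(w)/J(1)$, and the three-point integral in the Appendix of that
paper is, up to a constant,
\begin{equation}
J(w)=\int_0^1d\beta\,\frac{[\beta(1-\beta)]^\nu}{W^{1+\nu}}\,Q(W^{-1/2}),
\qquad W=1+2\beta(1-\beta)(w-1),
\label{loop}
\end{equation}
\begin{equation}
Q(y)=\int_0^\infty du\,u^\nu
\left\{A(u-2Ey\sqrt u)+y\sqrt u\,B(u-2Ey\sqrt u)\right\}.
\label{Q}
\end{equation}
Here $A=(-d/du)^{2\nu}a$ and $B=(-d/du)^{2\nu}b$. Fractional derivatives are
meant in the sense of Weyl, so that for $0<\nu<1/2$
\[
A(u)=-\frac1{\Gamma(1-2\nu)}\int_0^\infty dt\,t^{-2\nu}a'(u+t).
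\]
We assume that $a$ and $b$ are smooth for $u\ge-E^2$, and that they and their
derivatives fall faster than any power as $u\to+\infty$.

\section{Bounds on the IW form factor}

The kernel $k$ oscillates in $x$, and the support of $\mu$ is unbounded. Hence
the classical moment inequalities, which require a derivative of fixed sign, do
not apply directly. We use instead three properties of $k$ which hold on the
whole half-line. They are proved in the Appendix.

\bigskip
\noindent{\bf (1) Given slope.}

\medskip
Fix $\tau>0$ and let $x_*(\tau)$ be the first positive zero of $\partial_xk$.
The integral in Eq.~(\ref{ker}) shows that $x_*>\pi^2/\tau^2$. The first
property is that {\it $k$ is decreasing and convex on $[0,x_*]$, and
$k(x,\tau)\ge k(x_*,\tau)$ for all $x\ge0$.}

It follows that $k(\min\{x,x_*\},\tau)$ is a convex function of $x$ which
nowhere exceeds $k$. Jensen's inequality then gives, for every $w>1$ and every
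slope,
\begin{equation}
\boxed{\;\xi(w)\ge C^{-3}\,k\bigl(\min\{3\rho^2-\tfrac94,\;x_*\},\tau\bigr).\;}
\label{main}
\end{equation}
In particular, if $r=\sqrt{3\rho^2-9/4}$ satisfies $r\tau\le\pi$, then
\begin{equation}
\xi(w)\ge\left(\frac2{w+1}\right)^{3/2}\frac1{12\rho^2-8}
\left[\cos r\tau+2r\sqrt{\frac{w+1}{w-1}}\,\sin r\tau\right].
\label{explicit}
\end{equation}
This form covers the whole region $w\le1.6$ for $\rho^2\le15/4$. It is an analog
for boosts of the cosine bound on the survival amplitude of a quantum state
\cite{FLEM}. Related moment bounds for such amplitudes are found in
Ref.~\cite{CHAR}.

The bound (\ref{main}) is optimal. For $m_1\le x_*$ it is attained by the point
mass $\mu=\delta_{m_1}$. For $m_1>x_*$ it is approached by
$(1-\epsilon)\delta_{x_*}+\epsilon\delta_X$ as $\epsilon\to0$, with $X$ chosen
to keep $m_1$ fixed. Replacing $x_*$ by $0$ in this measure, one approaches the
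upper bound $C^{-3}$. Mixtures give all intermediate values. Thus
Eq.~(\ref{main}) and $C^{-3}$ are the exact ends of the range of $\xi(w)$ at a
given slope.

The right-hand side of Eq.~(\ref{main}) does not increase with $\rho^2$, so an
upper limit on the slope is sufficient. One is supplied by the known sum rules
for the transitions to the $\frac12^+$ states with excitation energies
$\Delta_i$ (see Eqs.~(1), (3), (28) and (29) of Ref.~\cite{OR}),
\[
m_1=9\sum_i|\tau^{(i)}_{1/2}(1)|^2,\qquad
\mu_\pi^2-\mu_G^2=9\sum_i\Delta_i^2|\tau^{(i)}_{1/2}(1)|^2 .
\]
Here $\mu_\pi^2$ and $\mu_G^2$ are the kinetic and chromomagnetic parameters. If
all $\Delta_i\ge\Delta>0$, we get
\begin{equation}
k\left(\min\left\{\frac{\mu_\pi^2-\mu_G^2}{\Delta^2},\,x_*\right\},\tau\right)
\le C^3\xi(w)\le1 .
\end{equation}
This extends the result of Ref.~\cite{BPS}, which is the case
$\mu_\pi^2=\mu_G^2$.

\bigskip
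\noindent{\bf (2) Given higher derivatives.}

\medskip
Now let $m_1,\dots,m_n$ be given, with $n\ge1$. We take them in the interior of
their allowed region, since on its boundary $\mu$ is already unique. We follow
Markov's method of quadratures \cite{KS}. There is a unique positive measure
$\mu_n$ with the moments $1,m_1,\dots,m_n$ which consists of
\begin{itemize}
\item $l$ positive nodes, if $n=2l-1$ (the Gauss rule);
\item $l$ positive nodes and the node $x=0$, if $n=2l$ (the Radau rule).
\end{itemize}
Let $X_n$ be its largest node, and put
\begin{equation}
\xi_n(w)=C^{-3}\int d\mu_n(x)\,k(x,\tau),\qquad \xi_0(w)=C^{-3}.
\end{equation}
Each $\xi_n$ is a finite sum of elementary functions.

Denote by $j_n$ the first positive zero of the Bessel function $J_{n-1/2}$, so
that $j_1=\pi$, $j_2=4.49\ldots$ and $j_3=5.76\ldots$. The second property of
the kernel concerns its divided differences in $x$:
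\begin{equation}
(-1)^{n+1}k[x_0,\dots,x_n,x]\ge0\quad\mbox{for all }x\ge0,
\quad\mbox{if }\ 0\le x_0,\dots,x_n\le j_n^2/\tau^2 .
\label{sign}
\end{equation}
The essential point is that the last argument is unrestricted.

We list the nodes of $\mu_n$ as $x_0,\dots,x_n$, counting each positive node
twice. Let $P$ be the polynomial of degree at most $n$ which interpolates $k$ at
these points in the sense of Hermite. Then
\[
k(x,\tau)-P(x)=k[x_0,\dots,x_n,x]\,\omega_n(x),\qquad
\omega_n(x)=\prod_{i=0}^n(x-x_i),
\]
and $\omega_n\ge0$ for $x\ge0$. Moreover
$\int Pd\mu=\int Pd\mu_n=\int k\,d\mu_n$. Integrating with $\mu$ and using
Eq.~(\ref{sign}), we obtain
\begin{equation}
\boxed{\;(-1)^{n+1}\left[\xi(w)-\xi_n(w)\right]\ge0
\qquad\mbox{for }\ \tau\sqrt{X_n}\le j_n .\;}
\label{hier}
\end{equation}
Odd orders give lower bounds and even orders give upper bounds. For $n=2$,
\begin{equation}
\xi(w)\le\left(\frac2{w+1}\right)^{3/2}
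\left\{1-\frac{m_1^2}{m_2}\left[1-k\left(\frac{m_2}{m_1},\tau\right)\right]\right\},
\qquad \tau\sqrt{\frac{m_2}{m_1}}\le j_2 .
\end{equation}
This is strictly below Eq.~(\ref{old}) whenever $\rho^2>3/4$ and $w>1$.

Suppose that the condition in Eq.~(\ref{hier}) holds at the orders $n$ and $n-1$
(at order zero, where $\mu_0=\delta_0$, none is needed). Then {\it $\xi_{n-1}(w)$
and $\xi_n(w)$ are the exact ends of the range of $\xi(w)$ at given
$\xi'(1),\dots,\xi^{(n)}(1)$.} Indeed, $\xi_n$ is attained by $\mu_n$. To
approach the other end, note that at an interior point
\[
d=m_n-\int x^nd\mu_{n-1}=\int\omega_{n-1}\,d\mu>0 .
\]
Add to $\mu_{n-1}$ the mass $d'\epsilon^n$ at $x=1/\epsilon$. Regard $d'$,
together with the weights and positive nodes of $\mu_{n-1}$, as $n+1$ unknowns.
At $\epsilon=0$ the $n+1$ moment equations are solved by $d'=d$ and the original
weights and nodes. Their Jacobian is, up to sign, a confluent Vandermonde
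determinant times a product of weights, and so does not vanish. By the implicit
function theorem a positive solution exists for small $\epsilon$. Since
$|k|\le1$, its IWF tends to $\xi_{n-1}$.

As an illustration we take $\rho^2=5/4$, $\sigma^2=35/16$ and
$\xi'''(1)=-315/64$. These are the derivatives of $[2/(w+1)]^{5/2}$, which equals
$0.5724$ at $w=1.5$. Eq.~(\ref{der}) gives $m_1=3/2$, $m_2=6$ and $m_3=171/4$.
The resulting bounds are listed in Table 1. Every admissible function with these
three derivatives has
\begin{equation}
0.5722\le\xi(1.5)\le0.5742 .
\end{equation}
The Taylor polynomial built from the same data gives $0.546$, well outside this
interval.

\bigskip
\noindent{\bf (3) Given value at nonzero recoil.}

\medskip
The decay rate vanishes at $w=1$, so it is useful to have a bound which involves
no derivatives there. Fix $\bar x\ge0$, and let
\[
0<\tau\le\bar\tau=\min\left\{\ln3,\ \frac{\pi}{2\sqrt{\bar x}}\right\}.
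\]
The value $\tau=\ln3$ corresponds to $w=5/3$. The third property of the kernel
is that
\begin{equation}
k(x,\tau)-k(\bar x,\tau)\le\kappa(\tau)
\left[\cos(\tau\sqrt x)-\cos(\tau\sqrt{\bar x})\right]
\quad\mbox{for all }x\ge0,
\label{tan}
\end{equation}
where $\kappa$ is positive, continuous and independent of $x$.

Put $D(\tau)=s\,[C^3\xi-k(\bar x,\tau)]$. From Eqs.~(\ref{rep}), (\ref{ker}) and
(\ref{tan}),
\[
\frac{dD}{d\tau}=\frac C2\int d\mu(x)
\left[\cos(\tau\sqrt x)-\cos(\tau\sqrt{\bar x})\right]\ge\frac{C}{2s\kappa}\,D .
\]
Hence $D\exp(-\int^\tau C\,d\tau'/2s\kappa)$ does not decrease. Consequently, if
$\xi(w_1)=C^{-3}k(\bar x,\tau)|_{\tau=\tau_1}$ at one point
$0<\tau_1\le\bar\tau$, then
\begin{equation}
\boxed{\;
\begin{array}{ll}
\xi(w)\le C^{-3}k(\bar x,\tau)&\quad\mbox{for }\ 0<\tau\le\tau_1,\\[3pt]
\xi(w)\ge C^{-3}k(\bar x,\tau)&\quad\mbox{for }\ \tau_1\le\tau\le\bar\tau .
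\end{array}\;}
\label{cross}
\end{equation}
Both bounds are attained by $\mu=\delta_{\bar x}$. If $\rho^2\le1.43$ and
$w_1\le5/3$, Eqs.~(\ref{old}) and (\ref{explicit}) guarantee a solution
$\bar x\le m_1\le2.04$. Then $\bar\tau=\ln3$, and the whole semileptonic region
is covered.

\section{The effects of the infrared parameter}

We now ask when the loop (\ref{loop}) is admissible. It is convenient to define
\begin{equation}
I_l(w)=\int_0^1d\beta\,[\beta(1-\beta)]^\nu\,W^{-1-\nu-l/2}.
\end{equation}

\noindent{\bf (1) The case $0\le\nu\le1/2$.}

\medskip
Let $a(u)>0$ for $u>0$, as in Refs.~\cite{IM,IKT}. Inserting the definition of
$A$ in Eq.~(\ref{Q}) and integrating by parts gives
\[
Q(0)=\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}\int_0^\infty du\,u^{-\nu}a(u)>0 .
\]
Since $Q$ is continuously differentiable on $[0,1]$, we have
$J=Q(0)I_0+O(I_1)$. For $1/w\le\beta\le1/2$ one has $W\le3\beta w$, while for
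$\beta\le1/2$ one has $W\ge1+\beta(w-1)$. Therefore, for $w>2$,
\[
I_0\ge\frac{\ln(w/2)}{2^\nu(3w)^{1+\nu}},\qquad
I_1\le\frac2{(w-1)^{1+\nu}}\int_0^\infty\frac{t^\nu dt}{(1+t)^{3/2+\nu}} .
\]
Thus $C^3|\xi|$ grows at least like $w^{1/2-\nu}\ln w$, in conflict with
Eq.~(\ref{old}). {\it No choice of $E$ or of such confinement functions makes
the loop admissible for $\nu\le1/2$.}

This applies to the heavy quark limit of Ref.~\cite{IKT}. It also applies to the
set $\nu=0.5$ of Ref.~\cite{IM}, although its slope $0.83$ passes the test
$\rho^2\ge3/4$. The statement concerns the exact function, which may still be a
fair approximation on a finite interval.

\bigskip
\noindent{\bf (2) The case $\nu=1$.}

\medskip
We first show that all the functions $F_l=6I_l$, $l=0,1,2,\dots$, are
admissible. They satisfy $F_l(1)=1$ and $-F_l'(1)=(4+l)/5$. Direct
differentiation gives
\begin{equation}
-\frac{d}{dw}\,\frac{\cos r\tau}{C}=\left(r^2+\frac14\right)C^{-3}k(r^2,\tau).
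\label{prim}
\end{equation}
On the other hand, with $t=2\beta-1$ one has $W=C^2-s^2t^2$ and
\[
F_l=-\frac6{l+2}\,\frac d{dw}\,\frac{G_l}{C},\qquad
G_l(\tau)=C\int_0^1dt\,W^{-1-l/2}.
\]
By Eq.~(\ref{prim}) it is enough that $G_l$ be the cosine transform of a
positive, exponentially decreasing function. For the first two,
\[
G_0=\frac{\tau}{2s}=\frac\pi2\int_{-\infty}^\infty\frac{\cos r\tau\,dr}{\cosh^2\pi r},
\qquad
G_1=\frac1C=\int_{-\infty}^\infty\frac{\cos r\tau\,dr}{\cosh\pi r}.
\]
Integrating $\partial_t(tW^{-1-l/2})$ from 0 to 1, we find
\begin{equation}
(l+2)\,G_{l+2}=G_1+(l+1)\,G_1^2\,G_l .
\end{equation}
Products of transforms correspond to convolutions, so the claim follows by
induction.

Next we choose confinement functions of the proper-time type,
\begin{equation}
a(u)=\int dp\,\alpha(p)\,e^{-pu},\qquad b(u)=\int dp\,\gamma(p)\,e^{-pu}.
\label{pt}
\end{equation}
The weights $\alpha$ and $\gamma$ are nonnegative, not both zero, and supported
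in a compact interval of $p>0$. Point masses are allowed. These functions are
entire, so the light quark has no pole. Cutting off the proper time is a known
way to model confinement \cite{EFR}. Expansion of the exponentials in
Eq.~(\ref{Q}) gives the everywhere convergent series $Q(y)=\sum_lq_ly^l$, with
\begin{equation}
q_l=\frac{\Gamma(2+l/2)}{l!}\int dp\,p^{l/2}
\left[(2E)^l\alpha(p)+l\,(2E)^{l-1}\frac{\gamma(p)}p\right].
\end{equation}
The second term is absent for $l=0$. Finally,
\begin{equation}
\xi(w)=\frac{\sum_lq_lF_l(w)}{\sum_lq_l},\qquad
\rho^2=\frac45+\frac15\,\frac{\sum_ll\,q_l}{\sum_lq_l}.
\label{model}
\end{equation}
For $E\ge0$ all $q_l$ are nonnegative. Hence {\it the loop with $\nu=1$ and the
functions (\ref{pt}) is admissible for every $E\ge0$.} It obeys
Eq.~(\ref{zero}), all its higher analogs, and the bounds of Section 3. For
instance, $a=b\propto e^{-u}$ gives $\rho^2\approx0.91$ at $E=0$ and
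$\rho^2\approx1.26$ at $E=1/2$.

At $E=0$ the form (\ref{pt}) is not needed. Only $q_0=a(0)$ and
$q_1=\frac34\int_0^\infty u^{-1/2}b(u)\,du$ survive, and both are positive for
the original functions of Ref.~\cite{IM}. That model is therefore admissible at
$\nu=1$, $E=0$, with $4/5<\rho^2<1$. (The interval $0.62\le\rho^2\le0.64$
printed there for $\nu=1$ cannot apply to this point.)

\section{Conclusion}

Starting from the representation of Ref.~\cite{LOR}, we have found the exact
range of the Isgur-Wise function at a given slope, for all values of the recoil.
Within the stated ranges of $w$ we have done the same for any number of given
derivatives, and have obtained optimal one-sided bounds from a single value at
nonzero recoil. No parametrization of the form factor enters. The slope thus
limits how strongly any consistent model can suppress the IWF at maximum recoil.

For the quark loop with confined light quarks, we have shown that the sum rules
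require $\nu>1/2$, and so exclude a free heavy quark propagator. At $\nu=1$
there is a family of confining propagators whose IWF, Eq.~(\ref{model}), is
admissible at any $E\ge0$.

Several questions are left open. We have not settled the interval $1/2<\nu<1$,
nor the case $\nu=1$, $E>0$ with the original confinement functions. The weak
decay constants are not constrained by our argument. Also, radiative corrections
(studied for Eq.~(\ref{zero}) in Ref.~\cite{DOR}) and $1/M_Q$ corrections must
be included before the bounds are compared with measured form factors.

\newpage
\begin{center}{\bf APPENDIX}\end{center}

\noindent{\bf First minimum of the kernel.}

\medskip
Fix $\tau>0$ and put $c=C/s$. By Eq.~(\ref{ker}), $k$ is an entire function of
$x$ of order $1/2$, positive for $x\le0$. Each of its zeros is an eigenvalue of
the self-adjoint problem
\[
-\psi''=x\psi,\qquad\psi'(0)=0,\qquad\psi(\tau)=2c\,\psi'(\tau),
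\]
with $\psi(u)=\cos ru$. So all zeros are real and positive, and Hadamard's
theorem gives $k=\prod_i(1-x/\lambda_i)$.

We now use Laguerre's classical argument. By Rolle's theorem for the partial
products, and Hurwitz's theorem, $k'=\partial_xk$ also has only positive zeros.
It has the same order, so
\[
k'(x)=k'(0)\prod_i(1-x/\lambda_i'),\qquad k'(0)<0,\qquad\lambda_1'=x_* .
\]
On $[0,x_*]$ every factor is nonnegative and decreasing. Hence $k$ is decreasing
and convex there.

To see that this minimum is the global one, write $k=R(r)\cos\theta(r)$ with
\begin{equation}
\theta=r\tau-\arctan2cr,\qquad R^2=c^2\eta-(c^2-1)\eta^2,\qquad
\eta=\frac1{1+4r^2}.
\label{amp}
\end{equation}
The phase is convex, starts at zero, stays above $-\pi/2$ and tends to infinity.
It therefore passes each positive value once, with positive derivative. The
zeros $\lambda_1$ and $\lambda_2$ are simple and correspond to $\theta=\pi/2$
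and $3\pi/2$. The function $k'/k=\sum_i(x-\lambda_i)^{-1}$ is negative below
$\lambda_1$ and strictly decreasing between the zeros. Thus $x_*$ is the only
critical point in $[0,\lambda_2]$, and $k$ takes there its minimum on this
interval.

Let $\theta(r_1)=\pi$, so that $r_1>\pi/\tau$ and $r_1^2<\lambda_2$. For
$r\ge r_1$ we have $2\eta<\tau^2/2\pi^2<C^2$, and so
$dR^2/d\eta=(C^2-2\eta)/s^2>0$. Hence $R$ decreases with $r$, and
\[
k(r^2)\ge-R(r_1)=k(r_1^2)\ge k(x_*)\qquad(r\ge r_1).
\]
This completes the proof.

\bigskip
\noindent{\bf Divided differences.}

\medskip
Let $f(x)=\cos\sqrt x$. The kernel is a positive average of $f(u^2x)$ over
$0\le u\le\tau$. It is therefore enough to prove Eq.~(\ref{sign}) for $f$, with
$x_0,\dots,x_n$ in $[0,j_n^2]$. With $z=\sqrt x$ one has
\[
g_l(x)\equiv(-1)^lf^{(l)}(x)=2^{-l}\sqrt{\pi/2}\;z^{1/2-l}J_{l-1/2}(z).
\]
Put $g=g_{n-1}$. On $[0,j_n^2]$ we have $g'=-g_n\le0$ and $g''=g_{n+1}>0$,
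because $j_{n+1}>j_n$. As a function of $z$, $g$ obeys
\[
g_{zz}+\frac{2(n-1)}z\,g_z+g=0 ,
\]
so $g^2+g_z^2$ does not increase (Sonine's argument). At $z=j_n$ one has $g_z=0$
and $g=-g_{zz}<0$. This point is therefore a global minimum of $g$ on $x\ge0$.
It follows that the tangent to $g$ at any $y\in[0,j_n^2]$ lies below $g$ on the
whole half-line. By Taylor's formula this means that, for $x\ge0$ and
$0\le t\le1$,
\[
Y(t)\equiv\int_0^tdt'\,(t-t')\,g''\bigl(y+t'(x-y)\bigr)\ge0 .
\]

The Hermite-Genocchi formula expresses $f[x_0,\dots,x_n,x]$ as the integral of
$f^{(n+1)}$ over a simplex. We separate the barycentric coordinate $t$ of the
point $x$. Then $(-1)^{n+1}f[x_0,\dots,x_n,x]$ becomes an integral, with positive
weight over points $y$ in the convex hull of $x_0,\dots,x_n$, of
\[
\int_0^1dt\,(1-t)^nY''(t)=
\begin{cases}
Y(1),&n=1,\\[3pt]
n(n-1)\displaystyle\int_0^1dt\,(1-t)^{n-2}Y(t),&n\ge2 .
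\end{cases}
\]
Both expressions are nonnegative, which proves Eq.~(\ref{sign}).

\bigskip
\noindent{\bf Tangent inequality.}

\medskip
Put $z=\tau\sqrt x$ and $h=\tau/2\le\frac12\ln3$. Then
$k=\langle\cos tz\rangle$, where the average is over $0\le t\le1$ with the
weight $h\cosh(ht)/\sinh h$. Define $K(y)=\langle\cos(t\arccos y)\rangle$ on
$[-1,1]$. For $0<z<\pi$,
\[
K'(\cos z)=\left\langle\frac{t\sin tz}{\sin z}\right\rangle .
\]
This is positive, and it increases with $z$ because $t\cot tz\ge\cot z$. So $K$
is increasing and concave. Let $T$ be its tangent at
$\bar y=\cos(\tau\sqrt{\bar x})\ge0$, and let $\kappa=K'(\bar y)$.
Eq.~(\ref{tan}) is the statement $k\le T(\cos z)$.

\medskip
\noindent(1) $0\le z\le\pi$. Here $k=K(\cos z)$, and the statement follows from
concavity.

\medskip
\noindent(2) $z\ge\pi$. By concavity and $\bar y\ge0$ we have
$T(\cos z)\ge T(-1)\ge K(0)-K'(0)$. Since
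$\cos\frac{\pi t}2-t\sin\frac{\pi t}2\ge-t$,
\[
K(0)-K'(0)\ge\frac h{\sinh h}
\left[\frac2\pi-\frac4{\pi^2}-\int_0^1dt\,t\,(\cosh ht-1)\right]
>\frac{0.231-0.039}{1.052}>0.18 .
\]
The numbers refer to $h=\frac12\ln3$, which is the least favorable case. On the
other hand, for $\pi\le z\le2\pi$ the sine in Eq.~(\ref{ker}) is not positive,
so that $k\le(1+4\pi^2/\tau^2)^{-1}<0.03$. For $z\ge2\pi$, Eq.~(\ref{amp}) gives
\[
k\le R\le\frac c{2r}=\frac{h\coth h}{z}\le\frac{\ln3}{2\pi}<0.175 .
\]
In both cases $k<T(\cos z)$, which proves Eq.~(\ref{tan}).

\bigskip
\noindent Table 1. The range of $\xi(1.5)$ as the data $\rho^2=5/4$,
$\sigma^2=35/16$ and $\xi'''(1)=-315/64$ are imposed in turn. The entries follow
from Eq.~(\ref{ker}) with $\tau=0.96242$ and $C/s=\sqrt5$, rounded to four
decimals.

\def\arraystretch{1.6}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline\hline
Input & Nodes of $\mu_n$ & Weights & Lower & Upper\\
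\hline
none, Eq.~(\ref{old}) \cite{LOR} & -- & -- & $-0.7155$ & $0.7155$\\
\hline
$\rho^2$ & $3/2$ & $1$ & $0.5565$ & $0.7155$\\
\hline
$\rho^2,\ \sigma^2$ & $0,\ 4$ & $5/8,\ 3/8$ & $0.5565$ & $0.5742$\\
\hline
$\rho^2,\ \sigma^2,\ \xi'''(1)$ & $(9\mp\sqrt{51})/2$ & $1/2\pm3/\sqrt{51}$ &
$0.5723$ & $0.5742$\\
\hline\hline
\end{tabular}
\end{center}

\end{document}
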